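\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\smin}{s_{\min}}
\newcommand{\oM}{\overline M}
\newcommand{\T}{\mathcal T}
\allowdisplaybreaks

\begin{document}

\title{\textbf{How Little Skin in the Game Is Enough?}\\[4pt]
{\large Sunspots, Vesting Schedules, and the Existence of Rational Bubbles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{dww} show that a token whose market depends on a sponsor's hidden
maintenance has a positive stationary price if and only if the sponsor retains
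at least a share $\smin$. We determine when the token has a positive price in
any equilibrium, allowing sunspots, concave old-age utility, and random
retention. With constant retention the exact threshold $s_*$ solves a
three-variable minimization problem and satisfies $\smin/2<s_*\le\smin$. Both
bounds are sharp, and we characterize the old-age utilities for which the two
thresholds always agree. With variable retention, a monotone recursion gives the
exact set of equilibrium prices. A permanent shortfall below $s_*$ destroys the
bubble if it is not summable, but some permanent shortfalls do not. At a regular
threshold the dividing line is $c_*/t^2$, with an explicit and optimal constant
$c_*$.
\end{abstract}

\begin{list}{}{}
\item \textbf{Keywords}: rational bubbles; sunspots; vesting; moral hazard; Hardy inequality.
\item \textbf{JEL Classification}: G12, G32, D82, D84, C62.
\end{list}
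\newpage

\section{Introduction}

How small can an insider's stake become before an asset held only for resale
must be worthless? \citet{dww}, henceforth DWW, study this question in an
overlapping-generations economy. A sponsor holds a locked share $s$ of a token
and privately chooses the probability that the token's market stays open. Their
main theorem gives a number $\smin$ such that a constant positive price is an
equilibrium exactly when $s\ge\smin$. For linear old-age utility, they also show
that the price drops to zero on news that retention will eventually stay below
some fixed $\widehat s<\smin$.

These results do not settle whether a bubble can exist. DWW exclude price risk
other than the failure of the market, although such risk changes both what
buyers will pay and how hard the sponsor works. Their collapse theorem is also
silent about schedules that approach the threshold or cross it repeatedly. We
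remove both restrictions while keeping their preferences, technology, and
timing.

The first result gives the threshold for all equilibria
(Theorem~\ref{thm:exist}). Under constant retention a bubble exists if and only
if $s\ge s_*$, where $s_*$ is a minimum over two-point lotteries. Whenever there
is a bubble, there is a stationary one with at most two prices. For
$s_*\le s<\smin$, every bubble has a random price even while the market
survives.

The second result measures the gap (Theorem~\ref{thm:gap}). In every economy
$\smin/2<s_*\le\smin$, and the factor $1/2$ cannot be improved. We also give a
necessary and sufficient condition on old-age utility for $s_*=\smin$ to hold
whatever the young-age utility and the maintenance cost. Linear, CARA, and CRRA
utilities satisfy it. For them, the DWW threshold governs every equilibrium.

The third result describes the equilibrium prices for an arbitrary retention
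process on a countable state space (Theorem~\ref{thm:range}). They form an
interval whose upper end is the limit of a monotone recursion. No restriction on
the curvature of marginal utility or marginal cost is needed.

The fourth result locates the boundary between unlocks that destroy the bubble
and unlocks that do not (Theorems~\ref{thm:unlock} and~\ref{thm:hardy}). The
uniform gap in the DWW collapse theorem can be weakened to a divergent sum of
shortfalls, but it cannot be dropped. At a regular threshold the outcome depends
on the best constant in a Hardy inequality whose weights are the shortfalls. In
particular, a shortfall of $c/t^2$ is compatible with a bubble if and only if
$c\le c_*$.

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets
out the model. Section~\ref{sec:analysis} contains the results.
Section~\ref{sec:disc} discusses their scope, and Section~\ref{sec:concl}
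concludes. The proofs are in Appendix~\ref{app}.

\section{Related literature}
\label{sec:lit}

The closest work is DWW. The model, the stationary threshold, and the argument
that a worthless future unravels backward are theirs. They build on the bubbles
of \citet{samuelson} and \citet{tirole} and make endogenous the survival
probability of \citet{weil}. A related feedback between price and network
security appears in \citet{pagnotta}. Our results extend the theorems of DWW and
contradict none of them.

A second connection is to sunspot equilibria \citep{azariadis,cassshell}, which
\citet{garratt} and \citet{biais} apply to cryptocurrencies. In the standard
overlapping-generations model, \citet{ag} tie two-state sunspot equilibria to
deterministic cycles. Here a two-state equilibrium can exist when no
deterministic path has a positive price. That lotteries may relax incentive
constraints is known from contract theory \citep{arnott,gauthier}. In our
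setting the lottery must consist of future equilibrium prices, and this
requirement produces the factor of two.

Finally, we use several established methods. The recursion for the price range
adapts the self-generation arguments of \citet{aps} and \citet{dgmm}. The
passage between Riccati inequalities and quadratic forms, and the critical
coefficient $1/(4t^2)$, come from oscillation theory; see \citet{kneser} and
\citet{hille}, and \citet{hinton} and \citet{dosly} for difference equations.
\citet{aj} study saddle-node bifurcations of forced monotone maps in general.
The telescoping argument for Proposition~\ref{prop:relock} is of the kind used
for ground states of the Frenkel--Kontorova model \citep{aubry}.

\section{The model}
\label{sec:model}

\subsection{Preferences and technology}

We use the general model of DWW (their Appendix~C). Dates are
$t=0,1,\dots$. Each cohort has mass one, lives two periods, and receives $e_1>0$
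goods when young and $e_2\ge0$ when old. Utility is
$u(c^y)+\gamma E[v(c^o)]$ with $\gamma>0$, less any maintenance cost. The DWW
baseline is $v(c)=c$.

\begin{assumption}[Preferences]
\label{ass:pref}
The function $u$ is $C^2$ on $(0,e_1]$, with $u'>0$, $u''<0$, and
$u'(0+)=\infty$. The function $v$ is $C^1$ on $[e_2,\infty)$ and $C^2$ on
$(e_2,\infty)$, with $v'>0$ and $v''\le0$. Also $u'(e_1)<\gamma v'(e_2)$.
\end{assumption}

\begin{assumption}[Maintenance]
\label{ass:cost}
The cost $\psi$ is $C^2$ on $[0,1)$, with $\psi(0)=0$, $\psi'(0)\ge0$,
$\psi''>0$, and $\psi'(1-)=\infty$.
\end{assumption}

These are the hypotheses of the general existence theorem in DWW, and they hold
throughout.

One unit of a token without dividends trades while its market is open. At date
$t$ the young buy it at price $B_t$. A fraction $s_t$ of them form the sponsor.
After trade their holdings are locked, and they collectively choose the
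probability $q_t$ that the market reaches $t+1$. This choice is hidden and has
total utility cost $\psi(q_t)$. When trading, each agent takes $q_t$ and any
share of this cost as given. A closed market never reopens.

\subsection{Retention and information}

Retention is $s_t=s(z_t)\in[0,1]$, where $z_t$ is an exogenous Markov chain on a
countable set $Z$, with transition matrix $\Pi$ and given $z_0$. This covers
constant retention, deterministic schedules ($z_t=t$), and any countable event
tree.

Public information is a filtration $(\mathcal F_t)$. It reveals $z_t$ at date
$t$ and may contain arbitrary extrinsic signals, or sunspots, subject to
$\Pr(z_{t+1}=z'\mid\mathcal F_t)=\Pi(z_t,z')$. Maintenance does not affect the
states or the signals, and given $q_t$ the survival draw is independent of them.
We write $E_t$ for expectation given $\mathcal F_t$. The variable $B_t$ is the
price that prevails if the market is open at $t$. The equilibria we construct
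use only one independent uniform signal per date.

\section{Equilibrium analysis}
\label{sec:analysis}

\subsection{Pricing and maintenance}

Define
\[
g(B)=Bu'(e_1-B),\qquad W(B)=\gamma[v(e_2+B)-v(e_2)],\qquad C(B)=BW'(B).
\]
The function $g$ is an increasing bijection from $[0,e_1)$ to $[0,\infty)$, and
concavity gives $0\le C\le W$. Let $Q(a)=(\psi')^{-1}(a)$ for $a>\psi'(0)$ and
$Q(a)=0$ otherwise. Then $Q$ is continuous, nondecreasing, and less than one.

Every young agent holds one token. The sponsor maximizes
$q\,s_tE_tW(B_{t+1})-\psi(q)$, and a household's first-order condition is
necessary and sufficient. Hence
\begin{equation}
\label{eq:eqm}
q_t=Q\bigl(s_tE_tW(B_{t+1})\bigr),\qquad g(B_t)=q_t\,E_tC(B_{t+1}).
\end{equation}
At $B_t=0$ the second equation says that a free token has no expected payoff,
as it must if demand is to be finite.

\begin{definition}[Equilibrium]
An \emph{equilibrium} is a filtration as above and an adapted process
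$(B_t,q_t)\in[0,e_1)\times[0,1)$ satisfying \eqref{eq:eqm} almost surely at
every date. It is \emph{bubbly} if $\Pr(B_t>0)>0$ for some $t$, and
\emph{deterministic} if every $B_t$ is nonrandom.
\end{definition}

A constant price $B>0$ requires the survival probability
$\theta(B)=u'(e_1-B)/W'(B)$. This function increases strictly from
$\underline q=\theta(0)\in(0,1)$ to infinity. Let $\overline B=\theta^{-1}(1)$.
The retention that induces $\theta(B)$, and the DWW threshold, are
\[
h(B)=\frac{\psi'(\theta(B))}{W(B)}\quad(0<B<\overline B),
\qquad \smin=\min_{0<B<\overline B}h(B).
\]
Since $h$ is continuous and diverges at both ends, a constant positive price is
an equilibrium if and only if $s\ge\smin$ (DWW, Theorems~1 and~4). The formulas
make sense for all $s\ge0$. A threshold above one means that no feasible share
reaches it.

\subsection{The minimum retention over all equilibria}

A \emph{two-point lottery} $X$ is a triple $(x,y,p)$ with $0\le x\le y<e_1$ and
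$p\in[0,1]$. It pays $y$ with probability $p$ and $x$ otherwise. Call it
\emph{admissible} if $g(y)<EC(X)$, and define
\begin{equation}
\label{eq:sstar}
\sigma(X)=\frac{\psi'\bigl(g(y)/EC(X)\bigr)}{EW(X)},
\qquad
s_*=\min_{X\text{ admissible}}\sigma(X).
\end{equation}
Thus $\sigma(X)$ is the retention at which the prospect of $X$ tomorrow supports
the higher of its two prices today. If $x=y$, then $\sigma(X)=h(y)$.

For any random price $X$ and any $M\in[0,e_1]$, put
\[
P_s(X)=Q\bigl(sEW(X)\bigr)EC(X),\qquad
F_s(M)=g^{-1}\Bigl(\max_{0\le X\le M}P_s(X)\Bigr).
\]
The maximum is over all distributions on $[0,M]$. So $F_s(M)$ is the highest
price today that is consistent with a price of at most $M$ tomorrow.

\begin{lemma}[One-period bound]
\label{lem:F}
\leavevmode
\begin{enumerate}
\item[(i)] The maximum defining $F_s(M)$ is attained on at most two points. The
function $F_s(M)$ is continuous and nondecreasing in $(s,M)$, with $F_s(0)=0$
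and $g(F_s(M))\le W(e_1)$.
\item[(ii)] The minimum in \eqref{eq:sstar} is attained, and $0<s_*\le\smin$.
\item[(iii)] $F_s(M)\ge M$ for some $M>0$ if and only if $s\ge s_*$. Moreover,
$F_{s_*}(M)\le M$ for all $M$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Existence and minimum retention]
\label{thm:exist}
Let retention be a constant $s$. The following are equivalent.
\begin{enumerate}
\item[(a)] A bubbly equilibrium exists.
\item[(b)] $s\ge s_*$.
\item[(c)] There is an equilibrium in which $B_t$ is a time-homogeneous Markov
chain with at most two values, both positive.
\end{enumerate}
A deterministic bubbly equilibrium exists if and only if $s\ge\smin$.
\end{theorem}

Randomness can help because the sponsor responds to total utility $W$, whereas
buyers respond to the marginal value $C$. A high resale price motivates the
sponsor. A low resale price arrives when marginal utility is high, so it can do
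more for demand. A lottery combines the two.

\subsection{How much can sunspots help?}

Let
\[
R(B)=-\frac{Bv''(e_2+B)}{v'(e_2+B)}\ge0
\]
be the partial relative risk aversion of \citet{menezes}. The relevant condition
on old-age utility is
\begin{equation}
\label{eq:N}
C(x)-C(y)\le R(y)\,[W(y)-W(x)]\qquad\text{for all }0<x<y<e_1.
\tag{N}
\end{equation}
Since $C'=(1-R)W'$, it says that the average of $R$ over $[x,y]$, weighted by
$W'$, is at most $1+R(y)$.

\begin{theorem}[Sharp comparison of the thresholds]
\label{thm:gap}
\leavevmode
\begin{enumerate}
\item[(i)] In every economy, $\smin/2<s_*\le\smin$.
\item[(ii)] For every $\varepsilon>0$ there is an economy, with smooth
primitives and convex $u'$ and $\psi'$, in which $s_*<(1/2+\varepsilon)\smin$.
\item[(iii)] Fix $(v,\gamma,e_1,e_2)$. Then $s_*=\smin$ for all $(u,\psi)$
satisfying Assumptions~\ref{ass:pref} and~\ref{ass:cost} if and only if
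\eqref{eq:N} holds.
\end{enumerate}
\end{theorem}

Multiplying $\psi$ by a constant multiplies both thresholds by that constant.
So there are economies in which full ownership supports no deterministic bubble,
while a stake of 51 percent supports a random one.

Condition \eqref{eq:N} holds whenever $R(x)\le1+R(y)$ for $x<y$. This includes
$R\le1$, which DWW assume in their dynamic analysis. It also includes every
nondecreasing $R$, and therefore CARA and CRRA utility with any degree of risk
aversion. It fails for $v(c)=c-3\exp(-ac)$ with $e_2=0$, $e_1>1$, and $a$ large.
Indeed, at $x=1/a$ and $y=1$ the left side of \eqref{eq:N} tends to
$\gamma(3\exp(-1)-1)>0$ as $a\to\infty$, and the right side tends to zero.

\subsection{The feasible price range}

Now let retention follow any process of Section~\ref{sec:model}. For
$M:Z\to[0,e_1]$ define
\[
(\T M)(z)=g^{-1}\biggl(\max\;
Q\Bigl(s(z)\sum_{z'}\Pi(z,z')EW(X_{z'})\Bigr)\sum_{z'}\Pi(z,z')EC(X_{z'})\biggr),
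\]
where the maximum is over families of random prices with $0\le X_{z'}\le M(z')$.
We write $e_1$ also for the constant function on $Z$.

\begin{theorem}[Prices under arbitrary retention]
\label{thm:range}
The iterates $\T^ne_1$ decrease pointwise to a fixed point $\oM$ of $\T$, and
$\oM\ge M$ whenever $M\le\T M$. Every equilibrium satisfies $B_t\le\oM(z_t)$
almost surely. Conversely, every number in $[0,\oM(z_0)]$ is the initial price
of an equilibrium.
\end{theorem}

We call $\oM$ the \emph{ceiling}. A positive initial price is possible exactly
when $\oM(z_0)>0$. With constant retention the ceiling is the largest fixed
point of $F_s$. If also $R\le1$, then $C$ is nondecreasing and the sure price
$M$ attains $F_s(M)$, so the ceiling is the highest constant equilibrium price.
This is the price range found by DWW, now with sunspots allowed and without
their convexity assumptions.

\subsection{Unlock announcements}

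From here on assume $s_*\le1$. Suppose a deterministic schedule $(s_t)$ is
announced before trade at date $0$. Its ceiling satisfies
\begin{equation}
\label{eq:ceiling}
\oM_t=F_{s_t}(\oM_{t+1})
=\lim_{n\to\infty}F_{s_t}\circ F_{s_{t+1}}\circ\dots\circ F_{s_n}(e_1).
\end{equation}
Call the schedule \emph{viable} if $\oM_t>0$ for some $t$, and hence for all
later $t$. If it is not viable, the price is zero from the announcement onward
in every equilibrium. If it is viable, a market that opens late enough can have
a bubble. When $\psi'(0)=0$ and all $s_t>0$, viability is equivalent to
$\oM_0>0$, because $F_{s_t}(M)>0$ for $M>0$. When $\psi'(0)>0$, low retention at
early dates can still force $\oM_0=0$.

Write $d_t=s_*-s_t$ for the shortfall. An \emph{unlock} is a schedule with
$d_t\ge0$ for all $t$ from some date $t_*$ onward.

\begin{theorem}[Cumulative shortfall and collapse]
\label{thm:unlock}
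\leavevmode
\begin{enumerate}
\item[(i)] An unlock with $\sum_{t\ge t_*}d_t=\infty$ is not viable. More
precisely, there is a finite $L$, depending only on the primitives, such that
$g(\oM_n)^2\sum_{t\ge n}d_t\le L$ whenever $n\ge t_*$ and $\oM_n>0$.
\item[(ii)] In every economy, some schedule has $s_t<s_*$ at all dates and
$\oM_0>0$.
\item[(iii)] There is an economy with linear $v$ in which every unlock with
$\sum_{t\ge t_*}d_t<\infty$ is viable.
\end{enumerate}
\end{theorem}

Theorem~3 of DWW is the case of (i) with linear $v$, deterministic prices, and
shortfalls bounded away from zero. By (iii), the divergence condition cannot be
weakened without further assumptions. The economy in (iii) has a function $h$
that is flat at its minimum. At a nondegenerate minimum, much smaller shortfalls
already cause a collapse.

\begin{assumption}[Regular threshold]
\label{ass:reg}
The map $F_{s_*}$ has exactly one positive fixed point $B_*$, and there are
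$\alpha,\beta>0$ such that, as $(\xi,d)\to0$ with $\xi,d\ge0$,
\begin{equation}
\label{eq:fold}
(B_*-\xi)-F_{s_*-d}(B_*-\xi)=\bigl(1+O(\xi+d)\bigr)(\alpha\xi^2+\beta d).
\end{equation}
\end{assumption}

\begin{lemma}[Regularity from primitives]
\label{lem:reg}
Suppose \eqref{eq:N} holds, $u,v,\psi$ are $C^4$ on the interiors of their
domains, and $h$ has a unique minimizer $B_*$, with $h''(B_*)>0$. Then
Assumption~\ref{ass:reg} holds with
\[
\beta=\frac{W(B_*)\,C(B_*)}{g'(B_*)\,\psi''(\theta(B_*))},
\qquad \alpha=\frac{\beta\,h''(B_*)}{2}.
\]
\end{lemma}

The lemma covers the DWW baseline with $C^4$ primitives, $u'''>0$, and
$\psi'''\ge0$. In that case $h''=(\psi'\circ\theta)''/(\gamma B)>0$ at every
critical point of $h$, so there is only one.

For an unlock and $N\ge t_*$, let $H_N\in[0,\infty]$ be the least constant such
that
\begin{equation}
\label{eq:hardy}
\sum_{t=N}^{n}d_t\phi_t^2\le H_N\sum_{t=N}^{n-1}(\phi_{t+1}-\phi_t)^2
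\end{equation}
for all $n>N$ and all real $\phi_N,\dots,\phi_n$ with $\phi_N=0$. Extending
$\phi$ to the left by zero shows that $H_N$ is nonincreasing in $N$. Let
$H=\lim_NH_N$. This number depends only on the shortfalls.

\begin{theorem}[The viability boundary]
\label{thm:hardy}
Under Assumption~\ref{ass:reg}, an unlock is viable if $\alpha\beta H<1$ and is
not viable if $\alpha\beta H>1$.
\end{theorem}

The shortfalls need not be monotone or decay at any regular rate. For power laws
we can also decide the case of equality.

\begin{corollary}[The inverse-square law]
\label{cor:square}
Suppose Assumption~\ref{ass:reg} holds, and let $c_*=1/(4\alpha\beta)$.
\begin{enumerate}
\item[(i)] Let $s_t=s_*-ct^{-\nu}$ for all large $t$, with $c,\nu>0$. The
schedule is viable if and only if either $\nu>2$, or $\nu=2$ and $c\le c_*$.
\item[(ii)] Some unlocks with $\alpha\beta H=1$ are viable and others are not.
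\end{enumerate}
\end{corollary}

For example, take $u=\log$, $v(c)=c$, $e_1=1$, $\gamma=4$, and
$\psi(q)=-\lambda\log(1-q)$ with $0<\lambda\le1$. Then
\[
h(B)=\lambda+\lambda\,\frac{(1-2B)^2}{B(3-4B)},\qquad
s_*=\lambda,\qquad B_*=\frac12,\qquad \alpha=2,\qquad \beta=\frac1{4\lambda}.
\]
The schedule $s_t=\lambda(1-a/t^2)$ is therefore viable exactly when $a\le1/2$.

The reason for the inverse square is as follows. Below the threshold, a positive
ceiling must keep rising, but it can never pass $B_*$. Each shortfall uses up
part of the remaining distance $\xi$. Starting further below $B_*$ is of limited
help, since the price must then rise by about $\alpha\xi^2$ per period even
without a shortfall. The distance left at date $t$ is thus at most of order
$1/t$, and it has to absorb all later shortfalls.

The last result concerns schedules that move above and below the threshold.

\begin{proposition}[Repeated locking and unlocking]
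\label{prop:relock}
Let $v(c)=c$ and let $\psi'$ be convex. Every viable schedule satisfies
$\sup_n\sum_{t=0}^{n}(\smin-s_t)<\infty$. In particular,
$\liminf_n n^{-1}\sum_{t<n}s_t\ge\smin$.
\end{proposition}

\section{Discussion}
\label{sec:disc}

The collapse results extend to random retention that is almost surely bounded
above by a nonviable schedule $(\bar s_t)$. If $M_t$ is the essential supremum
of $B_t$, then $M_t\le F_{\bar s_t}(M_{t+1})$, so $M_t=0$ by
Theorem~\ref{thm:range}.

An unlock at an unbounded random date is different. Suppose retention falls
permanently from $s$ to a level below $s_*$ with probability $\pi\in(0,1)$ each
period. The ceiling is zero after the fall. Before it, the ceiling solves the
constant-retention problem with $(1-\pi)\gamma$ in place of $\gamma$. A bubble
therefore exists exactly when $u'(e_1)<(1-\pi)\gamma v'(e_2)$ and $s$ is at
least the threshold \eqref{eq:sstar} computed with that weight. If the first
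inequality fails, then $g(M)>M(1-\pi)W'(0)$ for all $M>0$, which excludes a
positive fixed point.

Theorems~\ref{thm:exist}--\ref{thm:unlock} use only
Assumptions~\ref{ass:pref} and~\ref{ass:cost}. The test in
Theorem~\ref{thm:hardy} needs a regular threshold and shortfalls that are
eventually nonnegative, and we have derived regularity from primitives only
under \eqref{eq:N}. In the other cases, and when $\alpha\beta H=1$, formula
\eqref{eq:ceiling} remains exact, but we do not have a closed-form test. As in
DWW, retention is exogenous and each sponsor cohort acts once.

\section{Conclusion}
\label{sec:concl}

The stationary threshold of DWW is the true minimum stake under linear, CARA,
and CRRA old-age utility. For other preferences it can overstate the minimum, by
a factor that can approach two but never reaches it. Retention that stays below
the minimum forever need not end the bubble. It does so whenever the shortfalls
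have an infinite sum and, at a regular threshold, whenever they eventually
exceed $c/t^2$ for some $c>c_*$.

\newpage
\appendix
\numberwithin{equation}{section}
\section{Proofs}
\label{app}

\subsection{The minimum retention}

For $q\in(0,1)$ we have $Q(a)\ge q$ if and only if $a\ge\psi'(q)$. Since $Q<1$,
every two-point lottery with $y>0$ satisfies
\begin{equation}
\label{eq:key}
P_s(X)\ge g(y)\quad\Longleftrightarrow\quad
X\text{ is admissible and }s\ge\sigma(X),
\end{equation}
with equality on the left exactly when $s=\sigma(X)$. Applied to sure prices,
this gives
\begin{equation}
\label{eq:sure}
P_s(B)<g(B)\qquad\text{for all }B\in(0,e_1)\text{ if }s<\smin.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
(i) If $0\le X\le M$, the pair $(EW(X),EC(X))$ lies in the convex hull of the
curve $\{(W(B),C(B)):0\le B\le M\}$. By Fenchel's refinement of
Carath\'eodory's theorem, each point in the convex hull of a compact connected
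subset of the plane is a convex combination of at most two points of the subset
\citep{eggleston}. We may therefore take $X$ to equal $Ma$ or $Mb$, with
probabilities $1-p$ and $p$, where $(a,b,p)\in[0,1]^3$. The objective is
continuous in $(s,M,a,b,p)$, so its maximum is attained and continuous in
$(s,M)$. The other claims follow from the definition and from $C\le W$.

(ii) Let $\mathcal A$ be the set of admissible lotteries with $\sigma\le\smin$.
It contains the sure price that minimizes $h$. For an admissible lottery,
$y>0$ and $EC(X)\le yW'(0)$, so
\begin{equation}
\label{eq:qlow}
\underline q<g(y)/EC(X)<1.
\end{equation}
On $\mathcal A$ we thus have $\smin W(y)\ge\psi'(\underline q)>0$ and
$g(y)\le W(e_1)$. These bounds confine $y$ to a compact subset of $(0,e_1)$.
By \eqref{eq:key}, $\mathcal A$ is then defined by the closed condition
$P_{\smin}(X)\ge g(y)$, so it is compact. The function $\sigma$ is continuous
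and positive on it.

(iii) If $s\ge s_*$, a minimizer in \eqref{eq:sstar} has $P_s(X)\ge g(y)$, so
$F_s(y)\ge y>0$. Conversely, suppose $F_s(M)\ge M>0$. Then $M<e_1$, and a
maximizing two-point lottery has $0<y\le M$ and $P_s(X)\ge g(M)\ge g(y)$.
Hence $s\ge s_*$. Finally, suppose $F_{s_*}(M)>M$. Then $M>0$, and by continuity
$F_s(M)>M$ for some $s<s_*$, which has just been excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Clearly (c) implies (a). Given (a), let
$M=\sup_t\operatorname{ess\,sup}B_t\in(0,e_1]$. Applying the definition of $F_s$
to the conditional law of $B_{t+1}$ gives $B_t\le F_s(M)$ almost surely. So
$M\le F_s(M)$, and Lemma~\ref{lem:F} gives (b).

Assume (b). If $s\ge\smin$, a constant price gives (c). Otherwise take a
minimizer $(x,y,p_*)$ in \eqref{eq:sstar}, and let $\Lambda(p)$ be the value of
$P_s$ at $(x,y,p)$. Then $\Lambda(p_*)\ge g(y)$. If $x=0$, then $\Lambda$ is
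nondecreasing, so $P_s(y)=\Lambda(1)\ge g(y)$, contrary to \eqref{eq:sure}.
Hence $x>0$, and \eqref{eq:sure} gives
\[
\Lambda(0)=P_s(x)<g(x)\le g(y)\le\Lambda(p_*).
\]
By continuity there are $p_x,p_y\in(0,p_*]$ with $\Lambda(p_x)=g(x)$ and
$\Lambda(p_y)=g(y)$. From price $B\in\{x,y\}$, let the next price be $y$ with
probability $p_B$ and $x$ otherwise. This chain satisfies \eqref{eq:eqm}, which
proves (c).

It remains to exclude deterministic bubbles when $s<\smin$. If $B_t>0$, then
$B_{t+1}>0$, and \eqref{eq:sure} gives $g(B_t)=P_s(B_{t+1})<g(B_{t+1})$. Since
$g(B_t)\le W(e_1)$, prices increase to some $\ell\in(0,e_1)$. In the limit
$g(\ell)=P_s(\ell)$, contradicting \eqref{eq:sure}.
\end{proof}

\subsection{Comparison of the thresholds}

The \emph{certainty equivalent} of $X$ is the number $m$ with $W(m)=EW(X)$.

\begin{lemma}
\label{lem:ce}
Condition \eqref{eq:N} holds if and only if $EC(X)\le yW'(m)$ for every
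two-point lottery.
\end{lemma}

\begin{proof}
Suppose the inequality always holds, and fix $0<x<y<e_1$. As a function of $p$,
the difference $EC(X)-yW'(m)$ is nonpositive and vanishes at $p=1$. Its left
derivative there is therefore nonnegative. Since $dm/dp=[W(y)-W(x)]/W'(m)$, this
derivative is $C(y)-C(x)+R(y)[W(y)-W(x)]$. This gives \eqref{eq:N}.

Conversely, assume \eqref{eq:N}. By continuity it suffices to treat $0<x<y$ and
$0<p<1$, so that $x<m<y$. For $a\in(x,y]$ let
\[
\kappa(a)=\frac{C(a)-C(x)}{W(a)-W(x)}.
\]
Condition \eqref{eq:N} says $\kappa(a)\ge-R(a)$. Hence, for $a\in[m,y]$,
\[
\kappa'(a)=\frac{W'(a)\,[1-R(a)-\kappa(a)]}{W(a)-W(x)}
\le\frac{W'(a)}{W(a)-W(x)}\le\frac{W'(m)}{W(m)-W(x)}.
\]
Because $p[W(y)-W(x)]=W(m)-W(x)$, we obtain
\[
EC(X)-C(m)=[\kappa(y)-\kappa(m)]\,[W(m)-W(x)]\le(y-m)W'(m).
\]
Adding $C(m)=mW'(m)$ completes the proof.
\end{proof}

\begin{lemma}
\label{lem:build}
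Fix $(v,\gamma,e_1,e_2)$. Suppose a two-point lottery $X$ and a number
$b\in(0,y)$ satisfy $EC(X)>yW'(b)$. For every $\rho<EW(X)/W(b)$ there are smooth
$u$ and $\psi$, satisfying Assumptions~\ref{ass:pref} and~\ref{ass:cost} and
with $u'$ and $\psi'$ convex, such that $\smin>\rho s_*$.
\end{lemma}

\begin{proof}
Let $u(c)=A(c+\delta\log c)$, with $\delta>0$ and with $A$ chosen so that
$u'(e_1-b)=W'(b)/2$. Then $\theta(b)=1/2$, so $\theta(0)<1$ and
Assumption~\ref{ass:pref} holds. As $\delta\to0$ we have $g(y)\to yW'(b)/2$.
Fix $\delta$ small enough that $g(y)<EC(X)/2$. Then choose
$b'\in(b,\overline B)$ with $\rho<EW(X)/W(b')$.

For an integer $n\ge1$ define $\psi(0)=0$ and
\[
\psi'(q)=1+\frac1n\,(2-2q)^{-n}.
\]
This satisfies Assumption~\ref{ass:cost}, and
$s_*\le\sigma(X)\le(1+1/n)/EW(X)$. For $B\le b'$ we have $h(B)\ge1/W(b')$. For
$B\ge b'$ we have $h(B)\ge\psi'(\theta(b'))/W(e_1)$, which tends to infinity
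with $n$ because $\theta(b')>1/2$. For large $n$, therefore,
\[
\frac{\smin}{s_*}\ge\frac{EW(X)}{(1+1/n)\,W(b')}>\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(i) The upper bound is in Lemma~\ref{lem:F}. Let $X$ attain $s_*$ and put
$q=g(y)/EC(X)$. By \eqref{eq:qlow}, $b=\theta^{-1}(q)$ lies in
$(0,\overline B)$. We have $s_*=\psi'(q)/EW(X)$ and $\smin\le\psi'(q)/W(b)$, so
it suffices to show $W(y)<2W(b)$.

This is clear if $y\le b$. If $y>b$, then
\[
EC(X)=\frac{y\,u'(e_1-y)}{q}>\frac{y\,u'(e_1-b)}{q}=yW'(b)\ge C(y).
\]
Hence $C(x)>yW'(b)$. This forces $W'(x)>W'(b)$, so $x<b$ and
\[
W(b)\ge W(x)\ge C(x)>yW'(b).
\]
By concavity, $W(y)\le W(b)+(y-b)W'(b)<2W(b)$.

(ii) Let $\gamma=1$, $e_1=2$, $e_2=0$, $\eta\in(0,1/2)$, and $b=\eta+\eta^2$.
Choose $v$ so that $W'$ is smooth and nonincreasing, equal to $(1+\eta)/\eta$ on
$[0,\eta]$, and equal to $1$ on $[b,\infty)$. Take $(x,y,p)=(\eta,1,1-\eta)$.
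Then
\[
EC(X)=1+\eta^2>yW'(b),\qquad W(b)\le(1+\eta)^2,\qquad W(1)\ge2.
\]
So $EW(X)/W(b)\ge2(1-\eta)/(1+\eta)^2$, and this lower bound tends to $2$ as
$\eta\to0$. Apply Lemma~\ref{lem:build}.

(iii) Assume \eqref{eq:N} and let $X$ be admissible. Then $0<m\le y$, and
Lemma~\ref{lem:ce} gives
\[
1>\frac{g(y)}{EC(X)}\ge\frac{u'(e_1-y)}{W'(m)}\ge\theta(m).
\]
Thus $\sigma(X)\ge h(m)\ge\smin$, and $s_*=\smin$.

If \eqref{eq:N} fails, Lemma~\ref{lem:ce} supplies a lottery with
$EC(X)>yW'(m)$, and necessarily $m>0$. For $b$ slightly below $m$ we still have
$EC(X)>yW'(b)$, and $EW(X)/W(b)>1$. Apply Lemma~\ref{lem:build} with $\rho=1$.
\end{proof}

\subsection{The feasible price range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
As in Lemma~\ref{lem:F}, each $X_{z'}$ can be replaced by a lottery on two
multiples of $M(z')$. The families are then indexed by the compact product space
$([0,1]^3)^Z$. The functions $W$ and $C$ are bounded on $[0,e_1]$ and
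$\Pi(z,\cdot)$ is summable, so the objective is jointly continuous in $M$ and
the index, in the product topology. Hence the maximum is attained, and
$(\T M)(z)$ is continuous under pointwise convergence of $M$.

The operator $\T$ is monotone and $\T e_1<e_1$. So $\T^ne_1$ decreases to a
limit $\oM$, and $\T\oM=\oM$ by continuity. If $M\le\T M$, then
$M\le\T^nM\le\T^ne_1$ for every $n$, so $M\le\oM$.

Consider an equilibrium in which $B_{t+1}\le M(z_{t+1})$ almost surely. Given
$\mathcal F_t$, the state $z_{t+1}$ has law $\Pi(z_t,\cdot)$. Given also
$z_{t+1}=z'$, the price $B_{t+1}$ has a law on $[0,M(z')]$. By \eqref{eq:eqm},
$B_t\le(\T M)(z_t)$ almost surely. Induction on $n$ gives
$B_t\le(\T^ne_1)(z_t)$ for all $t$ and $n$, and so $B_t\le\oM(z_t)$.

For the converse, fix for each $z$ a family $(X_{z,z'})_{z'}$ attaining
$(\T\oM)(z)$. For $a\in[0,1]$, let $\Lambda_z(a)$ be the current price implied
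by \eqref{eq:eqm} in state $z$ when the next price in state $z'$ is distributed
as $aX_{z,z'}$. This function is continuous, with $\Lambda_z(0)=0$ and
$\Lambda_z(1)=\oM(z)$. For $B\in[0,\oM(z)]$ let
\[
a_z(B)=\min\{a\in[0,1]:\Lambda_z(a)\ge B\}.
\]
Then $\Lambda_z(a_z(B))=B$, and $a_z$ is nondecreasing and hence measurable.
Start from any $B_0\in[0,\oM(z_0)]$ and set
$B_{t+1}=a_{z_t}(B_t)X_{z_t,z_{t+1}}$, drawing the lottery with a fresh uniform
signal at $t+1$. Then $B_{t+1}\le\oM(z_{t+1})$, and \eqref{eq:eqm} holds at
every date.
\end{proof}

\subsection{Unlock announcements}

We use two consequences of the preceding results.
\begin{enumerate}
\item[(V1)] A schedule is viable if there are numbers $M_t\in(0,e_1)$ with
$M_t\le F_{s_t}(M_{t+1})$ for all large $t$. To see this, set $M_t=0$ at the
earlier dates and apply Theorem~\ref{thm:range}.
\item[(V2)] For an unlock, $\oM_t$ is nondecreasing from $t_*$ onward. Indeed,
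Lemma~\ref{lem:F} gives $\oM_t\le F_{s_*}(\oM_{t+1})\le\oM_{t+1}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:unlock}]
(i) Suppose $n\ge t_*$ and $\oM_n>0$. Write $g_t=g(\oM_t)$, so that
$0<g_n\le g_t\le W(e_1)$ for $t\ge n$. Let $w_t$ and $c_t$ be the values of $EW$
and $EC$ at a lottery attaining $F_{s_t}(\oM_{t+1})$. Put $q_t=Q(s_tw_t)$ and
$q_t^*=Q(s_*w_t)$. Then
\[
q_tc_t=g_t,\qquad q_t^*c_t\le g_{t+1},\qquad w_t\ge c_t\ge g_n,
\]
where the second relation uses $F_{s_*}(\oM_{t+1})\le\oM_{t+1}$. In particular
$0<q_t\le q_t^*$. Let $A$ be the maximum of $\psi''$ on $[0,Q(s_*W(e_1))]$. Then
\[
d_tw_t=\psi'(q_t^*)-\psi'(q_t)\le A(q_t^*-q_t)\le A\,\frac{g_{t+1}-g_t}{c_t}.
\]
So $g_n^2d_t\le A(g_{t+1}-g_t)$. Summing over $t\ge n$ proves the claim with
$L=AW(e_1)$.

(ii) By Lemma~\ref{lem:F}, $F_{s_*}$ has a fixed point $b>0$. Choose
$M_0\in(0,b)$. Given $M_t\in(0,b)$, continuity of $F$ at $(s_*,b)$ lets us
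choose $s_t\in(0,s_*)$ and $M_{t+1}\in(0,b)$ with $F_{s_t}(M_{t+1})\ge M_t$.
Theorem~\ref{thm:range} gives $\oM_0\ge M_0$.

(iii) Take $u=\log$, $v(c)=c$, $e_1=1$, $\gamma=4$, and $\lambda\in(0,1]$. Then
$W(B)=4-1/\theta(B)$. Let $\psi(0)=0$ and
\[
\frac{\psi'(q)}{\lambda}=
\begin{cases}
4q,&0\le q\le1/2,\\
4-1/q,&1/2\le q\le3/4,\\
4-1/q+(q-3/4)^2/(1-q),&3/4\le q<1.
\end{cases}
\]
Assumption~\ref{ass:cost} holds. Since $4q\ge4-1/q$, we have $h\ge\lambda$, with
equality on $[1/2,2/3]$. So $s_*=\smin=\lambda$. The function
$F_s(M)=g^{-1}(4MQ(4sM))$ is $C^1$ for $s,M>0$, and $F_\lambda(M)=M$ on
$[1/2,2/3]$. Hence there is $A>0$ with $F_{\lambda-d}(M)\ge M-Ad$ for
$M\in[1/2,2/3]$ and $0\le d\le\lambda/2$. If the shortfalls are summable, then
$M_t=2/3-A\sum_{j\ge t}d_j$ satisfies (V1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
By Theorem~\ref{thm:gap}, $s_*=\smin$. Put $k_s(m)=Q(sW(m))W'(m)$. Using the
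sure price $M$ for the lower bound and Lemma~\ref{lem:ce} for the upper bound,
\begin{equation}
\label{eq:sandwich}
Mk_s(M)\le g(F_s(M))\le M\max_{0\le m\le M}k_s(m),\qquad 0<M<e_1.
\end{equation}
For $s\le s_*$, \eqref{eq:key} applied to sure prices gives
\begin{equation}
\label{eq:k}
k_s(m)\le u'(e_1-m),\qquad\text{with equality exactly at }(s,m)=(s_*,B_*).
\end{equation}
If $F_{s_*}(M)=M>0$, then \eqref{eq:sandwich} and \eqref{eq:k} give
$u'(e_1-M)\le k_{s_*}(m)\le u'(e_1-m)$ for some $m\le M$. Thus $M=m=B_*$. A
positive fixed point exists by Lemma~\ref{lem:F}, so $B_*$ is the only one.

Near $(s_*,B_*)$ the function $k$ is $C^3$. The tangency in \eqref{eq:k} gives
$\partial_mk_{s_*}(B_*)=-u''(e_1-B_*)>0$. Choose a small $\eta>0$ such that
$\partial_mk>0$ on $[s_*-\eta,s_*]\times[B_*-\eta,B_*]$. For $s\le s_*$ and
$m\le B_*-\eta$,
\[
k_s(m)\le u'(e_1-B_*+\eta)<k_{s_*}(B_*).
\]
So for $s\le s_*$ and $M\le B_*$ close enough to $(s_*,B_*)$, the maximum in
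\eqref{eq:sandwich} is attained at $m=M$. There $F_s(M)$ equals
$f(s,M)=g^{-1}(Mk_s(M))$.

The function $f$ is $C^3$ in a full neighborhood of $(s_*,B_*)$. It satisfies
$f(h(M),M)=M$ and $\partial_sf(s_*,B_*)=\beta$. With $M=B_*-\xi$ and $s=s_*-d$,
the mean value theorem and Taylor's formula give
\begin{align*}
M-f(s,M)&=\bigl(\beta+O(\xi+d)\bigr)\,(h(M)-s),\\
h(M)-s&=d+\tfrac12h''(B_*)\,\xi^2\,(1+O(\xi)).
\end{align*}
Together these yield \eqref{eq:fold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Write $\delta_t=\phi_{t+1}-\phi_t$. Both directions pass through the Riccati
inequality
\begin{equation}
\label{eq:riccati}
r_t-r_{t+1}\ge r_{t+1}^2+Kd_t.
\end{equation}

Suppose first that the unlock is viable. By Theorem~\ref{thm:unlock},
$d_t\to0$. By (V2), $\oM_t$ increases to a positive limit. By continuity the
limit is a fixed point of $F_{s_*}$, so it is $B_*$. Let
$\xi_t=B_*-\oM_t$, which decreases to zero, and fix $\varepsilon\in(0,1)$.
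By \eqref{eq:ceiling} and \eqref{eq:fold}, for all large $t$,
\[
\xi_t-\xi_{t+1}\ge(1-\varepsilon)(\alpha\xi_{t+1}^2+\beta d_t).
\]
So $r_t=(1-\varepsilon)\alpha\xi_t\ge0$ satisfies \eqref{eq:riccati} with
$K=(1-\varepsilon)^2\alpha\beta$. Take $N$ large and $\phi_N=0$. Multiply
\eqref{eq:riccati} by $\phi_t^2$, sum by parts, and drop the nonpositive
boundary term $-(r_{n+1}+r_{n+1}^2)\phi_n^2$. This gives
\begin{align*}
K\sum_{t=N}^nd_t\phi_t^2
&\le\sum_{t=N}^{n-1}\bigl[r_{t+1}(\phi_{t+1}^2-\phi_t^2)-r_{t+1}^2\phi_t^2\bigr]\\
&=\sum_{t=N}^{n-1}\bigl[(1+r_{t+1})\delta_t^2-(\delta_t-r_{t+1}\phi_t)^2\bigr]
\le(1+r_N)\sum_{t=N}^{n-1}\delta_t^2.
\end{align*}
Hence $KH_N\le1+r_N$. Letting $N\to\infty$ and then $\varepsilon\to0$ gives
$\alpha\beta H\le1$.

Now suppose $\alpha\beta H<1$. Choose $\varepsilon>0$ and $N\ge t_*$ so that
$K=(1+\varepsilon)^2\alpha\beta$ satisfies $KH_N<1$. Define $\phi$ by
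\[
\phi_N=0,\qquad\delta_N=1,\qquad\delta_t=\delta_{t-1}-Kd_t\phi_t\quad(t>N).
\]
For $n>N$, summation by parts and \eqref{eq:hardy} give
\[
\delta_n\phi_n=\sum_{t=N}^{n-1}\delta_t^2-K\sum_{t=N}^nd_t\phi_t^2
\ge(1-KH_N)\sum_{t=N}^{n-1}\delta_t^2>0.
\]
Since $\phi_{N+1}=1$, induction shows that $\phi_n>0$ and $\delta_n>0$ for all
$n>N$. It follows that $\delta_t$ is nonincreasing, so
$\phi_t\ge(t-N)\delta_{t-1}$.

For $t>N$ set $r_t=\delta_{t-1}/\phi_t\in(0,1/(t-N)]$. Then
\[
r_t-Kd_t=\frac{\delta_t}{\phi_t}=\frac{r_{t+1}}{1-r_{t+1}}\ge r_{t+1}+r_{t+1}^2.
\]
Thus \eqref{eq:riccati} holds, and both $r_t$ and $d_t$ tend to zero. The
numbers $\xi_t=r_t/((1+\varepsilon)\alpha)$ satisfy
\[
\xi_t-\xi_{t+1}\ge(1+\varepsilon)(\alpha\xi_{t+1}^2+\beta d_t).
\]
By \eqref{eq:fold}, $M_t=B_*-\xi_t$ satisfies $M_t\le F_{s_t}(M_{t+1})$ for all
large $t$. The unlock is viable by (V1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
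We first show that
\begin{equation}
\label{eq:H}
4\liminf_{t\to\infty}t^2d_t\le H\le4\limsup_{t\to\infty}t^2d_t.
\end{equation}
The upper bound follows from Hardy's inequality, which states that
$\sum_{t=1}^n\phi_t^2/t^2\le4\sum_{t=0}^{n-1}(\phi_{t+1}-\phi_t)^2$ when
$\phi_0=0$ \citep[Theorem~326]{hlp}. For the lower bound, fix $N\ge1$ and use
$\phi_t=\sqrt t-\sqrt N$ in \eqref{eq:hardy}. As $n\to\infty$,
\[
\sum_{t=N}^n\frac{\phi_t^2}{t^2}=\log n+O(1),\qquad
\sum_{t=N}^{n-1}(\phi_{t+1}-\phi_t)^2=\tfrac14\log n+O(1).
\]

(i) By \eqref{eq:H}, $H=0$ if $\nu>2$, $H=4c$ if $\nu=2$, and $H=\infty$ if
$\nu<2$. Theorem~\ref{thm:hardy} settles every case except $d_t=c_*/t^2$. In
that case put $r_t=1/(2t)+t^{-3/2}$ and $M_t=B_*-r_t/\alpha$. Then
\[
\alpha(M_{t+1}-M_t)=r_t-r_{t+1}=\frac1{2t^2}+\frac32t^{-5/2}+O(t^{-3}),
\]
whereas \eqref{eq:fold} gives
\begin{align*}
\alpha\bigl(M_{t+1}-F_{s_t}(M_{t+1})\bigr)
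&=\bigl(1+O(1/t)\bigr)\Bigl(r_{t+1}^2+\frac1{4t^2}\Bigr)\\
&=\frac1{2t^2}+t^{-5/2}+O(t^{-3}).
\end{align*}
So $M_t\le F_{s_t}(M_{t+1})$ for large $t$, and (V1) applies.

(ii) The unlock $d_t=c_*/t^2$ is viable and has $\alpha\beta H=1$. For the other
outcome, choose $n_1$ with $2c_*/n_1^2<s_*$. Given $n_j$, set
$d_t=(1+1/j)c_*/t^2$ for $n_j\le t<n_{j+1}$. Continued forever, this schedule
would not be viable, by (i). So by \eqref{eq:ceiling} we can choose
$n_{j+1}>n_j$ with
\[
F_{s_{n_j}}\circ\dots\circ F_{s_{n_{j+1}-1}}(e_1)<1/j.
\]
The resulting unlock has $\oM_{n_j}<1/j$ for every $j$, so it is not viable, by
(V2). It has $t^2d_t\to c_*$, so $\alpha\beta H=1$ by \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relock}]
Write $B_t=\oM_t$ and suppose $B_t>0$ for $t\ge n$. With linear $v$ the sure
price attains $F_s$, so $g(B_t)=\gamma B_{t+1}Q(s_t\gamma B_{t+1})$. The number
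$b=\sup_{t\ge n}B_t<e_1$ satisfies $g(b)\le\gamma b\,Q(\gamma e_1)$. Hence
$\theta(b)<1$ and $b<\overline B$.

On the set where $0<g(x)<\gamma x'$, define
\[
S(x,x')=\frac{\psi'\bigl(g(x)/(\gamma x')\bigr)}{\gamma x'},\qquad
S_1(x,x')=\frac{\partial S}{\partial x}
=\frac{g'(x)\,\psi''\bigl(g(x)/(\gamma x')\bigr)}{(\gamma x')^2}.
\]
Then $s_t=S(B_t,B_{t+1})$ and $h(x)=S(x,x)$. Since $\psi''$ is nondecreasing,
$S_1$ is nonincreasing in $x'$. For $x$ between $B_t$ and $B_{t+1}$, both
$(x,B_{t+1})$ and $(x,x)$ lie in the domain of $S$, because $b<\overline B$.
Whichever of $B_t$ and $B_{t+1}$ is larger,
\[
s_t-h(B_{t+1})=\int_{B_{t+1}}^{B_t}S_1(x,B_{t+1})\,dx
\ge\int_{B_{t+1}}^{B_t}S_1(x,x)\,dx.
\]
Now use $h\ge\smin$ and $S_1>0$, and sum over $t$. For every $N>n$,
\[
\sum_{t=n}^{N-1}(\smin-s_t)\le\int_{B_n}^{B_N}S_1(x,x)\,dx
\le\int_{B_n}^{b}S_1(x,x)\,dx<\infty.\qedhere
\]
\end{proof}

\end{document}
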